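\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\X}{\mathbb X}
\newcommand{\K}{\mathbb K}
\newcommand{\be}{\mathbf e}
\newcommand{\bL}{\mathbf L}
\newcommand{\tL}{\widetilde{\mathbf L}}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\bnu}{\bar\nu}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Optimal Lebesgue inequalities]{Optimal Lebesgue inequalities for the greedy algorithm in general bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bern\'a, Blasco and Garrig\'os bounded the Lebesgue constants of the thresholding greedy algorithm by the product of the unconditionality and A-property constants, and asked when the sum suffices. We replace the product by a smaller quantity involving all previous scales, and we describe the possible joint growth of the constants involved. The additive bound fails in general. When the constants grow like powers we find the optimal order, both for general bases and for Schauder bases. The two answers are different.
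\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be a Banach space over $\K=\mathbb R$ or $\mathbb C$. By a \emph{basis} we mean a biorthogonal system $\{\be_n,\be_n^*\}_{n\ge1}$ in which both sequences are bounded and $\{\be_n\}$ has dense span. For $x\in\X$ write $x_n=\be_n^*(x)$, let $x_m^*$ be the $m$-th largest of the numbers $|x_n|$, and put $|x|_\infty=x_1^*$. For finite $A$ set $P_Ax=\sum_{A}x_n\be_n$ and $\one_{\e A}=\sum_A\e_n\be_n$, where always $|\e_n|=1$.

A finite set $\Gamma$ is \emph{greedy} for $x$ if $|x_i|\ge|x_j|$ for all $i\in\Gamma$, $j\notin\Gamma$. The Lebesgue constants $\bL_N$ and $\tL_N$ are the least numbers such that
\[
\|x-P_\Gamma x\|\le\bL_N\inf_{|A|\le N,\,z_n\in\K}\Big\|x-\sum_Az_n\be_n\Big\|,\qquad
\|x-P_\Gamma x\|\le\tL_N\inf_{|A|\le N}\|x-P_Ax\|
\]
for all $x$ and all its greedy sets with $|\Gamma|=N$. Clearly $\tL_N\le\bL_N$. We compare them with the following quantities.

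\begin{itemize}
\item Unconditionality and quasi-greedy constants:
\[
k_N=\sup_{|A|\le N}\|P_A\|,\quad k_N^c=\sup_{|A|\le N}\|I-P_A\|,\quad
g_N^c=\sup_{\substack{\Gamma\text{ greedy for }x\\ 0\le|\Gamma|\le N}}\frac{\|x-P_\Gamma x\|}{\|x\|}.
\]
\item Fundamental function and superdemocracy constants:
\[
\varphi(N)=\sup_{|A|\le N,\,\e}\|\one_{\e A}\|,\qquad
\tmu_N=\sup_{|A|=|B|\le N,\ \e,\e'}\frac{\|\one_{\e A}\|}{\|\one_{\e'B}\|}.
\]
\item A-property constants: $\nu_N=\sup\|x+\one_{\e A}\|/\|x+\one_{\e'B}\|$, over all signs, $|A|=|B|\le N$ and $|x|_\infty\le1$, with $A$, $B$, $\supp x$ pairwise disjoint. We also use a version with no disjointness condition,
\[
\bnu_N=\sup_{m\le N,\ y\in\F_m}\frac{\varphi(m)}{\|y\|},\qquad\text{where }\F_m=\{y\in\X: y_1^*=y_m^*=1\}.
\]
\item Squeeze symmetry constants \cite{AAB}: $\lambda_N=\sup\{\varphi(m)x_m^*/\|x\|: m\le N,\ x\neq0\}$.
\end{itemize}

One always has $\nu_N\le3\bnu_N$, and $\bnu_N\approx\nu_N$ for Schauder bases (Lemma \ref{Lnu}). The symbols $\lesssim$ and $\approx$ hide constants independent of $N$, and estimates involving $\log N$ refer to $N\ge2$.

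Bern\'a, Blasco and Garrig\'os \cite{BBG} proved that every basis satisfies $\bL_N\lesssim N$ and
\begin{equation}\label{old}
\tL_N\le g_N^c\nu_N,\qquad \bL_N\le k_{2N}^c\nu_N,\qquad \bL_N\le k_{2N}^c+k_N\tmu_N
\end{equation}
(the last one with a quasi-greedy constant $\tilde g_N\le k_N$ in place of $k_N$). To improve on this we define, for positive non-decreasing sequences $a$ and $b$,
\begin{equation}\label{S}
S_N(a,b)=\sum_{m=1}^N\frac1{a_m}\Big(\frac m{b_m}-\frac{m-1}{b_{m-1}}\Big)
=\frac N{a_Nb_N}+\sum_{m<N}\frac m{b_m}\Big(\frac1{a_m}-\frac1{a_{m+1}}\Big),
\end{equation}
with $0/b_0=0$ and $S_0=0$, and we set
\[
H_N(a,b)=N/S_N(a,b).
\]
The second expression in \eqref{S} shows that $H_N(a,b)\le a_Nb_N$.

\begin{theorem}\label{T1}
For every basis and every $N\ge1$,
\begin{gather}
\tL_N\le g_N^c+H_N(g^c,\nu),\qquad \bL_N\le k_{2N}^c+H_N(g^c,\bnu),\label{A}\\
\bL_N\le20\,H_N(k,\bnu),\label{B}\\
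\bL_N\le\min_{1\le M\le N}\Big\{11\,k_N\nu_M+4\,\frac NM\,H_M(k,\nu)\Big\}.\label{C}
\end{gather}
\end{theorem}

A positive sequence $a$ is \emph{quasi-concave} if $a_m$ and $m/a_m$ are non-decreasing. The next result shows that, for such rates of growth, \eqref{B} is the only relation that was missing.

\begin{theorem}\label{T2}
Let $a,b,c,d$ be quasi-concave. There is a basis with
\[
k_N\approx a_N,\qquad\bnu_N\approx b_N,\qquad\bL_N\approx c_N,\qquad\tmu_N\approx d_N
\]
if and only if
\begin{equation}\label{cond}
d_N\lesssim b_N\qquad\text{and}\qquad a_N+b_N\lesssim c_N\lesssim\min\{a_Nd_N,\ H_N(a,b)\}.
\end{equation}
In that case one can choose a normalized Markushevich basis which also satisfies $g_N^c\approx a_N$, $\nu_N\approx b_N$ and $\tL_N\approx c_N$.
\end{theorem}

Schauder bases obey a further restriction.

\begin{theorem}\label{T3}
Let $0<\alpha<1$, $0<\beta\le1$ and $\gamma=(1-\alpha)/\min\{\alpha,\beta\}$. Every Schauder basis with $\nu_N\lesssim N^\alpha$ and $k_N\lesssim N^\beta$ satisfies
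\begin{equation}\label{D}
\bL_N\lesssim\begin{cases}N^{\alpha+\beta}&\text{if }\alpha+\beta<1,\\ N/(\log N)^{\gamma}&\text{if }\alpha+\beta\ge1.\end{cases}
\end{equation}
If $\beta<1$, there is a normalized monotone Schauder basis with $\nu_N\approx\tmu_N\approx N^\alpha$ and $k_N\approx N^\beta$ for which both $\tL_N$ and $\bL_N$ have the order in \eqref{D}.
\end{theorem}

Let us compare these statements with earlier work. The first two bounds in \eqref{old} build on \cite{KT,AA}. For quasi-greedy bases an additive estimate holds \cite{GHO}, and bounds in terms of the fundamental functions of the basis and its dual are given in \cite{BBGHO}. The closest general result is due to Albiac, Ansorena and Bern\'a \cite{AAB}, who showed that every basis satisfies
\begin{equation}\label{AAB}
\bL_N\approx\max\{k_N,\lambda_N\}.
\end{equation}
This leaves the problem of how large $\lambda_N$ can be. In terms of $k_N$ and $\nu_N$, the upper bound recorded in \cite{AAB} is still their product. Up to constants, the choices $M=N$ and $M=1$ in \eqref{C} give back the bounds $k_N\nu_N$ and $N$, while intermediate choices can beat both. Often \eqref{B} holds with $\nu$ itself.

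\begin{corollary}\label{C1}
We have $\bL_N\lesssim H_N(k,\nu)$ in each of the following cases: the basis is Schauder; $\nu_N\approx N^\alpha$ for some $\alpha>0$; $k_N\approx N^\beta$ for some $\beta<1$.
\end{corollary}

The sequences $k$, $\bnu$ and $\lambda$ are always quasi-concave. So \eqref{AAB} and Theorems \ref{T1} and \ref{T2} (with $d=b$) describe all the triples $(k,\bnu,\bL)$ up to equivalence. In particular \eqref{B} is optimal for every possible growth of its data.

\begin{corollary}\label{C2}
{\rm(i)} Given a basis with constants $k$ and $\bnu$, there is another one, with constants equivalent to these, for which $\tL_N\approx\bL_N\approx H_N(k,\bnu)$.

{\rm(ii)} Let $0<\alpha,\beta\le1$. Every basis with $\nu_N\approx N^\alpha$ and $k_N\approx N^\beta$ satisfies
\[
\bL_N\lesssim\begin{cases}N^{\alpha+\beta}&\text{if }\alpha+\beta<1,\\ N/\log N&\text{if }\alpha+\beta=1,\\ N&\text{if }\alpha+\beta>1,\end{cases}
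\]
and there is such a basis for which this order is attained.
\end{corollary}

These results address the three questions in \cite[\S6]{BBG}. Question 1 asks when $\bL_N\lesssim k_N+\nu_N$ or $\bL_N\lesssim k_N+\tmu_N$. By Theorem \ref{T3} both can fail by a power of $N$, even for Schauder bases. By Corollary \ref{C2}(i), a given growth of $k$ and $\bnu$ forces $\bL_N\lesssim k_N+\bnu_N$ exactly when $H_N(k,\bnu)\lesssim k_N+\bnu_N$.

Question 2 asks whether $\nu_N\approx N^\alpha$ and $k_N\approx N^\beta$ can occur for arbitrary $0<\alpha,\beta\le1$. They can, although \eqref{D} excludes Schauder bases when $\alpha<\beta=1$. Question 3 asks how large the quasi-greedy constants can be under unconditionality for constant coefficients. Theorem \ref{T2} with $d_N=1$ and $a_N=b_N=c_N=N$ gives a superdemocratic basis with the largest possible order, $g_N^c\approx N$.

\section{Some auxiliary lemmas}

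\subsection{Convexity and averaging}
We use four standard facts:
\begin{align}
&\textstyle\|\sum_Az_n\be_n\|\le\max_A|z_n|\,\max_\e\|\one_{\e A}\|,\label{f1}\\
&\max_{E\subset A,\,|E|\le m}\|\one_{\e E}\|\ge\tfrac mn\|\one_{\e A}\|\quad\text{if }m\le n,\ |A|\le n,\label{f2}\\
&t\|\one_{\e A}\|\le4k_{|A|}\|x\|\quad\text{if }|x_n|\ge t>0\text{ on }A,\label{f3}\\
&\|\one_{\e A}\|\le\nu_m\|y\|\quad\text{if }y\in\F_m,\ |A|\le m,\ A\cap\supp y=\emptyset.\label{f4}
\end{align}
The first is convexity, and the second follows by averaging over subsets. For the third, write $t\one_{\e A}=\sum_Aw_nx_n\be_n$ with $|w_n|\le1$. The positive and negative parts of $\operatorname{Re}w$ and $\operatorname{Im}w$ are convex combinations of indicators of subsets of $A$. For the fourth, write $y=x+\one_{\e'B}$ with $|B|=|A|$ and $B\cap\supp x=\emptyset$, and use $\|x\pm\one_{\e A}\|\le\nu_m\|y\|$.

Averaging also shows that $\varphi$ and $k$ are quasi-concave. So are $\bnu$ and $\lambda$, since both have the form $\max_{m\le N}\varphi(m)\psi(m)$ with $\psi$ non-increasing. Note that $g_N^c\le2k_N$ and $k^c_{2N}\le3k_N$.

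The splitting in the next proof is the one used for related constants in \cite{Cheb,BBCG}.

\begin{lemma}\label{Lnu}
We have $1\le\tmu_N\le\bnu_N\le\lambda_N$ and $1\le\nu_N\le3\bnu_N$. For a Schauder basis whose projections onto finite or infinite intervals have norm at most $K$, we also have $\bnu_N\le5K\nu_N$.
\end{lemma}

\begin{proof}
The first assertions follow from the definitions and the triangle inequality. Let $y\in\F_m$, $|A|\le m$ and $n=\lceil m/2\rceil$. Let $j$ be the $n$-th index with $|y_j|=1$. Both $P_{[1,j]}y$ and $P_{[j,\infty)}y$ belong to $\F_n$. Split $A\setminus\{j\}$ into four sets of size at most $n$, each lying on one side of $j$. By \eqref{f4}, each contributes at most $K\nu_m\|y\|$ to $\|\one_{\e A}\|$. Finally, $\|\be_j\|\le K\|y\|$.
\end{proof}

\subsection{The sums $S_N$}

\begin{lemma}\label{LS}
Let $a,b$ be positive and non-decreasing. Then $H_N(a,b)$ is non-decreasing, and
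\begin{equation}\label{tail}
S_N(a,b)-S_{M-1}(a,b)\le\sum_{m=M}^N\frac1{a_mb_m}.
\end{equation}
If $b$ is quasi-concave, then so are $S(a,b)$ and $H(a,b)$, and $H(a',b')\approx H(a,b)$ for all non-decreasing $a'\approx a$, $b'\approx b$.
\end{lemma}

\begin{proof}
Since $m/b_m-(m-1)/b_{m-1}\le1/b_m$, we get \eqref{tail}. Hence $S_{N+1}\le S_N+1/(a_Nb_N)\le(1+1/N)S_N$, so $H$ is non-decreasing. If $b$ is quasi-concave, all terms of both expressions in \eqref{S} are non-negative. Thus $S$ is non-decreasing. Moreover $S(a',b')\approx S(a',b)$ by the second expression, and $S(a',b)\approx S(a,b)$ by the first.
\end{proof}

\subsection{Normalized truncations}
Let $x_N^*>0$. Choose greedy sets $\emptyset=\Gamma_0\subset\Gamma_1\subset\dots\subset\Gamma_N$ with $|\Gamma_m|=m$, let $\e$ be the signs of $x$, and put
\[
v_m=v_m(x)=\one_{\e\Gamma_m}+(x-P_{\Gamma_m}x)/x_m^*\ \in\F_m,\qquad1\le m\le N.
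\]
These are the truncations of \cite{DKK}, divided by their height. The proof of \eqref{old} uses the A-property at a single level of truncation, and our gain comes from using it at all levels. In the bounded case, information on the largest coefficients was carried to lower thresholds in \cite{Elton}.

\begin{lemma}\label{key}
Let $a,b$ be positive and non-decreasing, with $a_m\ge g_m^c$, and let $\omega\ge0$. If $\|v_m\|\ge\omega m/b_m$ for $1\le m\le N$, then
\[
\omega\,x_N^*\,S_N(a,b)\le\|x\|.
\]
\end{lemma}

\begin{proof}
Put $u_m=1/x_m^*$, $u_0=0$ and $v_0=0$. We also have $v_m=\one_{\e\Gamma_{m-1}}+u_m(x-P_{\Gamma_{m-1}}x)$, so
\[
v_m-v_{m-1}=(u_m-u_{m-1})(x-P_{\Gamma_{m-1}}x).
\]
Hence $\|v_m\|-\|v_{m-1}\|\le a_m(u_m-u_{m-1})\|x\|$. Dividing by $a_m$ and summing by parts,
\[
u_N\|x\|\ge\frac{\|v_N\|}{a_N}+\sum_{m<N}\|v_m\|\Big(\frac1{a_m}-\frac1{a_{m+1}}\Big)\ge\omega S_N(a,b).\qedhere
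\]
\end{proof}

\section{Proof of the upper bounds}

\subsection{Proof of Theorem \ref{T1}}
Let $\Gamma$ be greedy for $x$ with $|\Gamma|=N$. Let $z=\sum_Az_n\be_n$ with $|A|\le N$, and put $y=x-z$, $D=A\setminus\Gamma$ and $n=|D|$. As in \cite{KT,BBG}, write
\[
x-P_\Gamma x=(I-P_{A\cup\Gamma})y+P_Dx.
\]
Suppose $P_Dx\ne0$. The coefficients of $x$ and $y$ agree on $\Gamma\setminus A$, which has at least $n$ elements. So $y_n^*\ge\max_D|x_j|>0$, and by \eqref{f1}
\begin{equation}\label{PD}
\|P_Dx\|\le y_n^*\|\one_{\e D}\|\quad\text{for some }\e.
\end{equation}
This gives the known inequality
\begin{equation}\label{Llam}
\bL_N\le k_{2N}^c+\lambda_N\le3k_N+\lambda_N.
\end{equation}

\emph{Proof of \eqref{A}.} Take $z=P_Ax$. Then $\Gamma\setminus A$ is greedy for $y$, so $\|(I-P_{A\cup\Gamma})y\|\le g_N^c\|y\|$. The vectors $v_m(y)$, $m\le n$, vanish on $D$. By \eqref{f2} and \eqref{f4}, $\|v_m(y)\|\ge\omega m/\nu_m$ with $\omega=\|\one_{\e D}\|/n$. Lemma \ref{key} and \eqref{PD} give $\|P_Dx\|\le H_n(g^c,\nu)\|y\|$. Since $H_n\le H_N$, the bound for $\tL_N$ follows.

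Next, if $x_n^*>0$ and $m\le n$, then $\|v_m(x)\|\ge\varphi(m)/\bnu_m\ge\omega m/\bnu_m$ with $\omega=\varphi(n)/n$. Lemma \ref{key}, with $a=g^c$ and with $a=2k$, yields
\begin{equation}\label{lamH}
\lambda_N\le H_N(g^c,\bnu),\qquad\lambda_N\le2H_N(k,\bnu).
\end{equation}
With \eqref{Llam}, this completes the proof of \eqref{A}.

\emph{Proof of \eqref{B}.} Let $|A|\le N$ and $M\le N$. Separating the part of $A$ that lies in a greedy set of size $M$ gives $\|P_Ax\|\le k_M\|x\|+x_M^*\varphi(N)$. Hence
\begin{equation}\label{kM}
k_N\le k_M+\tfrac NM\lambda_M.
\end{equation}
Write $S_m=S_m(k,\bnu)$, and let $M$ be the least index with $S_M\ge S_N/2$. By \eqref{tail}, $S_N/2\le S_N-S_{M-1}\le N/k_M$, so $k_M\le2H_N$. By \eqref{lamH}, $\frac NM\lambda_M\le2N/S_M\le4H_N$. Therefore $k_N\le6H_N$, and \eqref{Llam} gives $\bL_N\le20H_N$.

\emph{Proof of \eqref{C}.} Let $\|x\|=1$, $M\le n$, $x_n^*>0$ and $|D|\le n$. We claim that
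\begin{equation}\label{claim}
x_n^*\|\one_{\e D}\|\le8k_n\nu_M+4n/S_M(k,\nu).
\end{equation}
Let $D_1=\{j\in D:|x_j|>x_n^*/(2\nu_M)\}$ and $D_2=D\setminus D_1$. By \eqref{f3}, $x_n^*\|\one_{\e D_1}\|\le8k_n\nu_M$.

Fix $m\le M$. Choose $E\subset D_2$ with $|E|\le m$, and signs $\e'$, so that $\Phi=\|\one_{\e'E}\|$ is maximal. The coefficients of $v_m$ on $E$ have modulus at most $1/(2\nu_m)$. So $v_m-P_Ev_m\in\F_m$, and \eqref{f4} and \eqref{f1} give
\[
\Phi\le\nu_m\|v_m-P_Ev_m\|\le\nu_m\|v_m\|+\Phi/2.
\]
By \eqref{f2}, $\|v_m\|\ge\omega m/\nu_m$ with $\omega=\|\one_{\e D_2}\|/(2n)$. Lemma \ref{key} with $a=2k$ gives $x_M^*\|\one_{\e D_2}\|\le4n/S_M(k,\nu)$. Since $x_n^*\le x_M^*$, this proves \eqref{claim}.

Now fix $M\le N$ and apply \eqref{claim} to each $n\le N$, with $\min\{M,n\}$ in place of $M$. As $H$ is non-decreasing, $\lambda_N\le8k_N\nu_M+4\frac NMH_M(k,\nu)$. Then \eqref{Llam} gives \eqref{C}.\qed

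\subsection{Proof of Corollary \ref{C1}}
The Schauder case follows from \eqref{B} and Lemmas \ref{Lnu} and \ref{LS}. In the other two cases
\[
\sum_{m=M}^N\frac1{k_m\nu_m}\lesssim\frac N{k_N\nu_M},\qquad M\le N.
\]
To see this, use $k_m\ge mk_N/N$ when $\nu_m\approx m^\alpha$, and $\nu_m\ge\nu_M$ when $k_m\approx m^\beta$. Let $M$ be least with $S_M(k,\nu)\ge S_N(k,\nu)/2$. By \eqref{tail}, both summands in \eqref{C} are then $\lesssim H_N(k,\nu)$.\qed

\subsection{Proof of the upper bound in Theorem \ref{T3}}
The first case of \eqref{D} is contained in \eqref{old}. For the second, put $\eta=\min\{\alpha,\beta\}$ and $\kappa=\sup\|\be_n^*\|$. Let $K$ be as in Lemma \ref{Lnu}, choose $C_0$ with $\bnu_m\le C_0m^\alpha$, and set $C_1=C_0(K+1)$.

Fix $N\ge2$ and $\|x\|=1$ with $x_N^*>0$. Put $\omega=\varphi(N)/N$ and $t_0=x_N^*/2$. We shall prove
\begin{equation}\label{goal}
\omega t_0\lesssim(\log N)^{-\gamma}.
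\end{equation}
This is clear if $t_0\varphi(N)<C_1N^\alpha$. Otherwise, for each $t\in[t_0,\kappa]$ there is a least $n=n(t)\in[1,N]$ with $t\varphi(n)\ge C_1n^\alpha$. For $1\le j<n$ we have $t\omega j\le t\varphi(j)<C_1j^\alpha$. Since also $t\omega\le t\varphi(1)\lesssim1$, it follows that
\begin{equation}\label{nt}
n^\eta\lesssim(t\omega)^{-1/\gamma},\qquad t\varphi(j)\lesssim j^\alpha\quad(j\le n).
\end{equation}
Let $\Lambda_u=\{j:|x_j|>u\}$ and $m(u)=|\Lambda_u|$, and let $\e$ be the signs of $x$. By \eqref{nt} and \eqref{f3},
\begin{equation}\label{small}
t\|\one_{\e D}\|\lesssim|D|^\eta\qquad\text{for }D\subset\Lambda_t,\ |D|\le n.
\end{equation}

Suppose that $m(t)\ge n$. Choose $R=\lfloor m(t)/n\rfloor$ disjoint intervals $I$, each containing exactly $n$ points of $\Lambda_t$. For each of them let $w_I=\int_t^\infty\one_{\e(I\cap\Lambda_u)}\,du$. Then $(P_Ix-w_I)/t\in\F_n$, so
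\[
\|w_I\|\ge\|P_Ix-w_I\|-K\ge t\varphi(n)/\bnu_n-K\ge1.
\]
By \eqref{small}, $t\lesssim\int_t^\infty|I\cap\Lambda_u|^\eta\,du$. Averaging over the intervals and using the concavity of $s\mapsto s^\eta$, we obtain $tR^\eta\lesssim\int_t^\infty m(u)^\eta\,du$. Since $R\ge m(t)/(2n)$,
\[
m(t)^\eta\lesssim n^\eta Q(t),\qquad\text{where }Q(t)=1+\frac1t\int_t^\infty m(u)^\eta\,du.
\]
This also holds, trivially, when $m(t)<n$. So for almost every $t\in[t_0,\kappa]$,
\[
-tQ'(t)=m(t)^\eta+Q(t)-1\lesssim(t\omega)^{-1/\gamma}Q(t).
\]
As $Q(\kappa)=1$, integration gives $\log Q(t_0)\lesssim(t_0\omega)^{-1/\gamma}$. On the other hand $m(u)\ge N$ for $u<2t_0$, so $Q(t_0)\ge N^\eta$. This proves \eqref{goal}.

Consequently $\lambda_N\lesssim N/(\log N)^\gamma$. The same bound holds for $k_N$, by \eqref{kM} with $M=\lceil\sqrt N\rceil$, and then for $\bL_N$, by \eqref{Llam}.\qed

\section{Lower bounds: proof of Theorem \ref{T2}}

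The necessity of \eqref{cond} follows from \eqref{old}, \eqref{B}, \eqref{AAB} and Lemmas \ref{Lnu} and \ref{LS}. We turn to the construction.

\subsection{Sums of blocks}
A \emph{block} is a finite-dimensional sequence space whose norm satisfies $|y|_\infty\le\|y\|\le\|y\|_{\ell^1}$.

\begin{lemma}\label{glue}
Let $\X$ be the $\ell^1$-sum of a sequence of blocks that includes $\ell^1_n$ for every $n$. The unit vectors form a normalized Markushevich basis with the following properties.
\begin{enumerate}
\item[(a)] $k_N$ is the supremum of the corresponding constants of the blocks.
\item[(b)] Let $\xi$ be quasi-concave. Suppose that, in every block and for every $m$, we have $\|y\|\ge\xi_m$ whenever $y=\one_{\e A}$ with $|A|=m$ (respectively $y\in\F_m$, or $y_m^*\ge1$). Then $\tmu_N$ (respectively $\bnu_N$, or $\lambda_N$) is at most $N/\xi_N$.
\item[(c)] If $y\neq0$ lies in a block, then $\tL_N\ge Ny_N^*/\|y\|$. If also $y\in\F_N$, then $\nu_N\ge N/\|y\|$.
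\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion and (a) are clear. Part (b) holds because $\varphi(m)=m$ and $\xi$ is subadditive. For (c), take a set $A$ of size $N$ in some block $\ell^1_n$ not containing $y$. A greedy set $\Gamma$ of size $N$ for $y$ is also greedy for $x=y+y_N^*\one_A$. We have $\|x-P_\Gamma x\|\ge Ny_N^*$ and $x-P_Ax=y$. The bound for $\nu_N$ is \eqref{f4}.
\end{proof}

\subsection{An auxiliary lattice norm}\label{lat}
Let $(a_m)_{m\ge0}$ be concave and non-decreasing, with $a_0=0$ and $a_1=1$. For $\tau>0$, the concave function $W_\tau(m)=\min\{m,a_m/\tau\}$ defines the Lorentz norm
\[
|z|_\tau=\sum_mz_m^*\big(W_\tau(m)-W_\tau(m-1)\big)=\int_0^\infty W_\tau\big(\#\{j:|z_j|>u\}\big)\,du.
\]
Given a finite vector $t$ with $0<t_j\le1$, put
\[
[z]=\sup_{\tau>0}\big|P_{\{j:\,t_j\le\tau\}}z\big|_\tau.
\]
This is a lattice norm with $|z|_\infty\le[z]\le\|z\|_{\ell^1}$ (take $\tau=1$ for the first inequality). Moreover
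\begin{equation}\label{latt}
[P_At]\le a_{|A|},\qquad[\one_D]\ge W_{t_n^*}(n)\quad\text{for }n=\lceil|D|/2\rceil.
\end{equation}
The first bound holds because $\tau W_\tau(m)\le a_m$. The second holds because $D$ contains at least $|D|-n+1\ge n$ indices with $t_j\le t_n^*$.

\subsection{The space}
Assume \eqref{cond}. We may normalize $a_1=b_1=c_1=d_1=1$, put $a_0=0$, and replace $a$ by its least concave majorant, which is at most $2a$. By Lemma \ref{LS} this preserves \eqref{cond}. The sequences
\[
p_m=m/b_m,\qquad q_m=m/d_m,\qquad s_m=m/c_m
\]
are quasi-concave, and \eqref{cond} gives $S_m(a,b)\lesssim s_m\lesssim p_m\lesssim q_m\lesssim a_ms_m$. For each $N$ consider two non-increasing vectors $t\in(0,1]^N$:
\[
\text{(I)}\quad t_j=\frac1{s_j+S_j(a,b)},\qquad\qquad\text{(II)}\quad t_j=\frac1{p_N}.
\]
In case (I), $1/t_j$ is quasi-concave and $jt_j\approx c_j$. In both cases $1/t_j\gtrsim s_j$, and therefore
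\begin{equation}\label{q}
W_{t_n}(n)\gtrsim q_n,\qquad[\one_D]\gtrsim q_{|D|}.
\end{equation}
Let $Y(t)$ be the block $\K^N\times\K^N$ with the norm
\begin{equation}\label{Y}
\|(y,y')\|=\min_{\sigma\in\K}\Big(|\sigma|+[y-\sigma t]+[y'-\sigma t/2]\Big).
\end{equation}
The triangle inequality gives
\begin{equation}\label{pair}
\|(y,y')\|\ge\tfrac12[y-2y'].
\end{equation}
Let $Z_N$ be $\K^N$ with the norm $\max_{A\neq\emptyset}d_{|A|}^{-1}\sum_A|y_j|$. Our space $\X$ is the $\ell^1$-sum, over all $N$, of $\ell^1_N$, $Z_N$ and the two blocks $Y(t)$.

\subsection{Estimates from above}
We apply Lemma \ref{glue}(a) and (b). The blocks $\ell^1_N$ and $Z_N$ are lattices with $\|y\|\ge q_my_m^*$, so only $Y(t)$ needs attention. Let $\sigma$ attain the minimum in \eqref{Y}, and put $\rho=|\sigma|$, $z=y-\sigma t$ and $z'=y'-\sigma t/2$.

\emph{Step 1: $k_m\lesssim a_m$.} By \eqref{latt}, $\|P_A(y,y')\|\le[z]+[z']+\frac32\rho\,a_{|A|}$.

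\emph{Step 2: $\tmu_m\lesssim d_m$.} If $(y,y')=\one_{\e A}$ with $|A|=m$, then $|y_j-2y_j'|\ge1$ for at least $m/2$ indices. By \eqref{pair} and \eqref{q}, its norm is $\gtrsim q_m$.

\emph{Step 3: $\lambda_m\lesssim c_m$.} Suppose that $m$ entries of $(y,y')$ have modulus at least $1$. One of the vectors $y,y'$ has such entries on a set $B$ with $|B|\ge m/2$. Let $n=\lceil|B|/2\rceil$, so that $B$ contains at least $n$ indices $j\ge n$. If $\rho t_n>1/2$, then $\rho\gtrsim s_n\gtrsim s_m$. Otherwise $z$ or $z'$ has $n$ entries of modulus at least $1/2$, and the norm is $\gtrsim q_n\gtrsim s_m$.

\emph{Step 4: $\bnu_m\lesssim b_m$.} Let $(y,y')\in\F_m$. We must show that its norm is $\gtrsim p_m$. If $y'$ has at least $m/2$ unimodular entries, this follows from \eqref{pair} and \eqref{q}. So assume that $|y_j|=1$ on a set $B$ with $|B|\ge m/2$. Put $n=\lceil|B|/2\rceil$ and $\delta=(1-\rho t_n)_+$. For $j\in B$ with $j\ge n$ we have $|z_j|\ge\delta$, whence
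\begin{equation}\label{delta}
[z]\ge\delta\,W_{t_n}(n).
\end{equation}
If $\rho t_n\le1/2$ we are done, by \eqref{q}. Assume then that $\rho>1/(2t_n)$. In case (II) this says $\rho>p_N/2\ge p_n/2$, and we are done again.

In case (I) set
\[
\tau=4t_n,\qquad J=\{j\le n:t_j\le\tau\},\qquad h=\sum_{j\in J}(t_j-t_n)\be_j.
\]
Since $|y|_\infty\le1$, on $J$ we have $|z_j|\ge\rho t_j-1\ge\rho h_j-\delta$. So \eqref{delta} gives
\begin{equation}\label{h}
\rho|h|_\tau\le[z]+\delta W_\tau(n)\le2[z].
\end{equation}
Let $r(u)=\#\{j:t_j>u\}$, and suppose that $t_n<u<2t_n$ and $r=r(u)\ge1$. Then $r<n$ and $t_{r+1}\le u$. By the quasi-concavity of $1/t$, every $j$ with $(r+1)/2\le j\le r$ satisfies $u<t_j\le2t_{r+1}<\tau$. There are at least $r/2$ such indices. Also $r\tau\ge rt_r\approx c_r\gtrsim a_r$. Hence
\[
W_\tau\big(\#\{j\in J:t_j>u\}\big)\ge\tfrac12W_\tau(r)\gtrsim a_r/t_n.
\]
Integrating, $|h|_\tau\gtrsim t_n^{-1}\int_{t_n}^{2t_n}a_{r(u)}\,du$. Now use \eqref{h}, $\rho>1/(2t_n)$ and $a_{r+1}\le1+a_r$ to get
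\[
\rho+[z]\gtrsim\frac{1+|h|_\tau}{t_n}\gtrsim\int_{t_n}^{2t_n}a_{r(u)+1}\frac{du}{u^2}\ge\frac12\int_{t_n}^\infty a_{r(u)+1}\frac{du}{u^2}.
\]
The last inequality holds because $r(u)$ is non-increasing and $du/u^2$ gives equal mass to $(t_n,2t_n)$ and $(2t_n,\infty)$. With $1/t_0=0$, the last integral equals
\[
\sum_{j=1}^na_j\Big(\frac1{t_j}-\frac1{t_{j-1}}\Big)\ge\sum_{j=1}^na_j\big(S_j(a,b)-S_{j-1}(a,b)\big)=p_n\gtrsim p_m.
\]
This completes Step 4. Steps 1 and 3, with \eqref{Llam}, also give $\bL_m\lesssim c_m$.

\subsection{Estimates from below}
Comparing $\one_{\{1,\dots,N\}}$ in $\ell^1_N$ and in $Z_N$ gives $\tmu_N\ge d_N$. The vector $x=(t,t/2)\in Y(t)$ has norm at most $1$. In case (I), Lemma \ref{glue}(c) gives $\tL_N\ge Nt_N\gtrsim c_N$. In case (II) we have $p_Nx\in\F_N$, so $\nu_N\ge b_N$.

Finally, in case (I) let $\Gamma$ consist of all coordinates of the first half, together with those of the second half where $t_j/2>t_N$. This set is greedy for $x$. Moreover $x-P_\Gamma x=(0,y')$, where $2y_j'=t_j\in[t_N,2t_N]$ for $j\ge N/2$. By \eqref{pair},
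\[
g_{2N}^c\ge\tfrac12t_NW_{2t_N}(\lceil N/2\rceil)\gtrsim\min\{Nt_N,a_N\}\gtrsim a_N.
\]
Since $g^c\le2k$, $\nu\le3\bnu$ and $\tL\le\bL$, all the equivalences in Theorem \ref{T2} follow.\qed

\subsection{Proof of Corollary \ref{C2}}
For (i), apply Theorem \ref{T2} with $a=k$, $b=d=\bnu$ and $c=H(a,b)$. Condition \eqref{cond} holds because $a_N+b_N\lesssim\bL_N\lesssim c_N\le a_Nb_N$.

For (ii), take $a_m=m^\beta$ and $b_m=d_m=m^\alpha$. Then $S_N(a,b)\approx\sum_{m\le N}m^{-\alpha-\beta}$, so $c=H(a,b)$ has the stated order and satisfies \eqref{cond}. Apply Corollary \ref{C1}, Lemma \ref{LS} and Theorem \ref{T2}.\qed

\section{Examples of Schauder bases}

We now prove the last assertion of Theorem \ref{T3}.

\subsection{Dyadic blocks}
Fix $0<\beta<1$, $n\ge2$, $0<\zeta\le1$ and $\frac12\le\theta<1$. Say that $j\in\{1,\dots,2^n-1\}$ has \emph{depth} $\ell(j)=\ell$ if it is an odd multiple of $2^{n-1-\ell}$. There are $2^\ell$ indices of depth $\ell$, for $0\le\ell<n$, and between any two of them lies an index of smaller depth. Put
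\[
t_j=\zeta\,\theta^{\ell(j)},\qquad\text{so that}\quad t_m^*=\zeta\,\theta^{\lfloor\log_2m\rfloor}.
\]
Let $[\,\cdot\,]$ be the norm of \S\ref{lat} for this $t$ and $a_m=m^\beta$. On $\K^{2^n-1}$ define
\[
\|y\|=\min\big\{V(w)+[z]:\ y_j=w_jt_j+z_j\text{ for all }j\big\},\qquad V(w)=\sum_{j=0}^{2^n-1}|w_{j+1}-w_j|,
\]
where $w_0=w_{2^n}=0$. Since $|w|_\infty\le V(w)$, this is a block, and \eqref{latt} gives $k_m\le m^\beta$. Restriction to an initial segment increases neither $V$ nor $[\,\cdot\,]$, so the unit vectors are a monotone basis. Also $\|t\|\le2$.

\begin{lemma}\label{dyad}
Let $\phi_m=\min\{m,m^\beta/t_m^*\}$. Every $y\in\F_m$ satisfies, with absolute constants,
\[
\|y\|\gtrsim\min\{\phi_m,1/\zeta\}\qquad\text{and}\qquad\|y\|\gtrsim(1-\theta)\phi_m.
\]
\end{lemma}

\begin{proof}
The sequence $\phi$ is non-decreasing and $\phi_m\le4\phi_{\lceil m/2\rceil}$. So \eqref{latt} gives $[\one_D]\gtrsim\phi_m$ whenever $|D|\ge m/6$. Let $y_j=w_jt_j+z_j$, and let $B$ be a set of $m$ indices with $|y_j|=1$. Either $\zeta|w|_\infty\ge1/2$, or $|z_j|\ge1/2$ on $B$. This proves the first bound.

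For the second we may assume $m\ge2$. Put $\delta=1-\theta$. Pairing consecutive elements of $B$ gives $\lfloor m/2\rfloor\ge m/3$ disjoint intervals with both endpoints in $B$. Suppose that $|z|<\delta/4$ throughout one of them. That interval has an endpoint $i$ and a point $j$ with $\ell(j)<\ell(i)$, so $t_i\le\theta t_j$. Then
\[
|w_i|t_i\ge1-\delta/4,\qquad|w_j|t_i\le\theta(1+\delta/4)\le1-3\delta/4,
\]
and hence $|w_i-w_j|\ge\delta/2$. If this happens for at least half of the intervals, then $V(w)\gtrsim\delta m\ge\delta\phi_m$. Otherwise $|z_j|\ge\delta/4$ for at least $m/6$ indices, and $[z]\gtrsim\delta\phi_m$.
\end{proof}

\subsection{Choice of the parameters}
We choose $\zeta$ and $\theta$ so that, uniformly in $n$,
\begin{equation}\label{slc}
\|y\|\gtrsim m^{1-\alpha}\qquad\text{for all }y\in\F_m.
\end{equation}

\emph{Case $\alpha+\beta<1$.} Here we also allow $\alpha=0$. Take $\zeta=1$ and $\theta=2^{\alpha+\beta-1}$. Then $t_m^*\approx m^{\alpha+\beta-1}$ and $\phi_m\approx m^{1-\alpha}$, so \eqref{slc} follows from the second bound in Lemma \ref{dyad}.

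\emph{Case $\alpha+\beta\ge1$.} Take $\zeta=n^{-\gamma}$ and $\theta=1-1/n$, and let $\eta=\min\{\alpha,\beta\}$. Then $t_m^*\approx n^{-\gamma}$ and $\phi_m\ge\min\{m,m^\beta n^\gamma\}\ge m^{1-\alpha}$. If $m^\eta\le n$, then $1/\zeta\ge m^{1-\alpha}$, and the first bound in Lemma \ref{dyad} gives \eqref{slc}. If $m^\eta>n$ we use the second bound, since
\[
\frac mn\ge m^{1-\alpha}\qquad\text{and}\qquad\frac{m^\beta n^{\gamma-1}}{m^{1-\alpha}}\ge n^{\frac{\alpha+\beta-1}\eta+\gamma-1}=n^{\frac\beta\eta-1}\ge1.
\]

\subsection{End of the proof of Theorem \ref{T3}}
Let $\X$ be the $\ell^1$-sum, over all $n$, of the dyadic blocks for $(\alpha,\beta)$, those for $(0,\beta)$, the spaces $\ell^1_n$, and the spaces $\ell^r_n$ with $1/r=1-\alpha$. Listed block by block, the unit vectors form a normalized monotone Schauder basis.

Lemma \ref{glue} and \eqref{slc} give $k_N\le N^\beta$ and $\bnu_N\lesssim N^\alpha$. Comparing $\ell^1_N$ with $\ell^r_N$ gives $\nu_N,\tmu_N\ge N^\alpha$, so both are $\approx N^\alpha$. For $2^{n-1}\le N<2^n$, Lemma \ref{glue}(c) gives $\tL_N\ge Nt_N^*/2$, which has the order in \eqref{D}.

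It remains to see that $k_N\gtrsim N^\beta$. The sum of only the $(0,\beta)$ blocks and the spaces $\ell^1_n$ has $\bnu_N\approx1$ and $\bL_N\gtrsim N^\beta$. By \eqref{old} its unconditionality constants are $\gtrsim N^\beta$, and hence so are those of $\X$.\qed

\medskip
The basis in the last paragraph has $\nu_N\approx1$ and $\lambda_N\approx N^\beta$, where $\beta\in(0,1)$ is arbitrary. Bases with bounded $\nu_N$ and unbounded $\lambda_N$ were constructed earlier by Albiac, Ansorena and Berasategui \cite{Lin}.

\section{Further questions}

Two problems are not settled here. First, Theorem \ref{T2} is stated in terms of $\bnu$, and Corollary \ref{C1} does not cover every basis.

\medskip\noindent{\bf Q1:} \emph{What is the optimal bound for $\bL_N$ in terms of $k$ and $\nu$ for the remaining non-Schauder bases, where $\nu_N\not\approx\bnu_N$? Can \eqref{C} be improved there?}

\medskip
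Second, Theorem \ref{T3} shows that \eqref{cond} is not sufficient within the class of Schauder bases, but it treats only power growth.

\medskip\noindent{\bf Q2:} \emph{Describe all the triples $(k,\nu,\bL)$ that arise from Schauder bases.}

\end{document}
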